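# The Azumaya loci of Kauffman bracket skein algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Azumaya locus of the Kauffman bracket skein algebra of every closed or punctured surface of negative Euler characteristic, at every root of unity $A$ with $A^4\ne1$. It equals the smooth locus of the centre if and only if the Euler characteristic is not $-2$. For closed surfaces we also find the simple modules over non-central reducible characters with trivial stabilizer. The results correct the main theorem of Karuo and Korinman, which holds in genus two but fails in every higher genus. They prove the Lê–Yu conjecture in genus at least three.

## 1. Introduction

Let $\Sigma=\Sigma_{g,n}$ have genus $g$, peripheral curves $\partial_1,\dots,\partial_n$, and $m=2g-2+n\ge1$. Let $A$ be a root of unity with $A^4\neq1$. Put $q=A^2$ and $N=\operatorname{ord}(q^2)\ge2$. There are two cases.

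* *Odd case:* $q^N=1$, so $N$ is odd and $A$ has order $N$ or $2N$. Put $G=1$.
* *Even case:* $q^N=-1$, so $A$ has order $4N$. Put $G=H^1(\Sigma_{g,0};\{\pm1\})$.

Let $\mathcal S=\mathcal S_A(\Sigma)$ be the skein algebra and $Z$ its centre. Let $X$ be the $SL_2(\mathbb C)$-character variety; we represent its points by semisimple representations. With $T_N$ the Chebyshev polynomial, put
$$\widehat X=\{([\rho],z)\in X\times\mathbb C^n:\ T_N(z_i)=(-q)^N\operatorname{tr}\rho(\partial_i)\text{ for all }i\}.$$
The group $G$ acts by multiplying $\rho$ by a sign character. By [FKL1, FKL2], $\operatorname{Spec}Z=\widehat X/G$, and $\mathcal S$ has PI-degree
$$D=|G|^{1/2}N^{3g-3+n}.$$
For $x\in\widehat X$, let $\mathcal S_x$ be the quotient of $\mathcal S$ by the corresponding maximal ideal of $Z$. The point $x$ is *Azumaya* if $\mathcal S_x\cong\operatorname{Mat}_D(\mathbb C)$. Let $Y\subset\widehat X$ be the closed set of non-Azumaya points.

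### Previous results

* For closed surfaces and $A$ of odd order, Ganev, Jordan and Safronov [GJS] proved that smooth points are Azumaya. Lê and Yu [LY] conjectured that, for closed surfaces, the Azumaya locus is exactly the smooth locus.
* For all surfaces and roots of unity, Frohman, Kania-Bartoszynska and Lê [FKL3] proved that the smooth points of each slice $\{z=\text{const}\}$ of $\operatorname{Spec}Z$ are Azumaya.
* Yu [Yu] settled $\Sigma_{1,1}$ and $\Sigma_{0,4}$. The Azumaya locus equals the smooth locus for $\Sigma_{1,1}$, and properly contains it for $\Sigma_{0,4}$.
* The main theorem of Karuo and Korinman [KK] states that, for closed surfaces in the odd case, $Y$ consists of the central characters only. They also give partial results for punctured surfaces.

### New results

Define three subsets of $\widehat X$:

* $R$: the representation $\rho$ is reducible;
* $P$: for some $i$, we have $\rho(\partial_i)=\pm I$ and $z_i\ne\pm2$;
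* $F$: the stabilizer in $G$ is nontrivial.

Every point of $R$ can be written as
$$\rho=\omega\oplus\omega^{-1},\qquad z_i=-y_i-y_i^{-1},\qquad \omega(\partial_i)=(y_i/q)^N, \tag{1}$$
with $\omega\in H^1(\Sigma;\mathbb C^*)$ and $y_i\in\mathbb C^*$. Then $\prod_i(y_i/q)^N=1$.

For $\Sigma_{0,4}$ and $\Sigma_{1,2}$, let $R'$ be the set of points (1) with $\prod y_i\neq1$. For $\Sigma_{2,0}$, let $R'$ be the set of central characters.

**Theorem A.**

1. *The Azumaya locus equals the smooth locus of $\operatorname{Spec}Z$ if and only if $m\ne2$.*
2. *If $m\ge3$, then $Y=R\cup P\cup F$.*
3. *If $m=2$, then $Y=R'\cup P\cup F$.*

**Theorem B.** *Let $\Sigma$ be closed of genus $g\ge2$, and let $x\in R\setminus F$ be non-central. The simple $\mathcal S_x$-modules are indexed by the integers $k$ with $|k|N\le(g-1)(N-1)$. The $k$-th has dimension $|G|^{1/2}N^g\,b_k$, where $b_k$ is the coefficient of $u^{(g-1)(N-1)+kN}$ in $(1+u+\dots+u^{N-1})^{2g-2}$.*

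For example, in the odd case with $g=N=3$ there are three simple modules, of dimensions $108$, $513$ and $108$, while $D=729$.

Theorem A is new for every surface with $m\ge3$, for $\Sigma_{1,2}$, and for $\Sigma_{2,0}$ in the even case. Theorem B is new for $g\ge3$. We do not classify the simple modules over central characters or over $F$.

**Relation to [KK].** Theorem A confirms the main theorem of [KK] for $g=2$ and contradicts it for $g\ge3$. The gap is in the last lemma of [KK, §4.4]. Its proof asserts that the map $\omega\mapsto(q^{\omega(\gamma_e)/2})_e$, given by the $3g-3$ pants curves, has open image in $(\mathbb C^*)^{3g-3}$. But these curves span a subgroup of rank $g$ in homology, so the image has dimension $g$. A $6j$-symbol that is nonzero as a rational function can therefore vanish on all of it. Section 2 gives an elementary counterexample, independent of the rest of this paper.

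**Method.** We represent curves by difference operators, following [MP, DS]. Their coefficients vanish along walls, and the chambers between the walls support small modules, as in the work of Musson and Van den Bergh [MVdB]. The "level" in §7 was suggested by the grading of the TQFT spaces of [BCGP].

## 2. An elementary counterexample

The following is a version of the Jaeger–Turaev state sum; compare [Tu].

Let $\Sigma$ be closed and suppose that $q^{2g-2}=1$. Fix a metric and a vector field with one zero. An oriented simple closed curve then has a rotation number $\operatorname{rot}\gamma$, which is an isotopy invariant modulo $2g-2$. Let $\mathbb T$ be the quantum torus with basis $U_a$, for $a\in H_1(\Sigma;\mathbb Z)$, and product $U_aU_b=A^{a\cdot b}U_{a+b}$. The sign of the intersection form is chosen to match the coefficient of the oriented smoothing of $a$ over $b$.

**Proposition 2.1.** *There is an algebra homomorphism $\phi:\mathcal S\to\mathbb T$ with*
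$$\phi(\gamma)=(-q)^{\operatorname{rot}\gamma}U_\gamma+(-q)^{-\operatorname{rot}\gamma}U_{-\gamma}.$$

*Proof.* Define $\phi$ on a multicurve as the product over its components. The formula gives $-q-q^{-1}$ on a trivial loop. So $\phi$ of any diagram is a sum over all smoothings and all orientations of the resulting loops. Distribute the weight $(-q)^{\operatorname{rot}}$ along each loop according to the turning angle, choosing $(-q)^{1/2}=iA$.

Place a multicurve $\alpha$ above a multicurve $\beta$, with right-angled crossings. Group the terms according to the orientations of the arcs between crossings. There are two possibilities at a crossing.

* Both strands are oriented straight through. Exactly one smoothing is compatible, and its two turns cancel. The weight is $A^{\pm1}$, according to the intersection sign.
* The upper strand has a sink or a source. Both smoothings are compatible. The total weight is $A(iA)^{\sigma}+A^{-1}(iA)^{-\sigma}$, where $\sigma=\pm1$ takes opposite values for sinks and sources. This is zero for $\sigma=-1$.

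Sinks and sources alternate along each component of $\alpha$. Hence only terms with neither survive, and these add up to $\phi(\alpha)\phi(\beta)$. ∎

Take $A$ of order $3$ and $g=4$. Then $\mathbb T$ has a module of dimension $3^4$ for every character of its centre, which is spanned by the $U_{3a}$. Since $\phi(T_3(\gamma))=\pm(U_{3\gamma}+U_{-3\gamma})$, we obtain $81$-dimensional $\mathcal S$-modules over non-central characters. As $D=3^9$, these characters are not Azumaya.

## 3. Results used

**(K1) The centre** [BW2, FKL1; see also Yu, §2]. The algebra $\mathcal S$ is an affine domain, finite over $Z\cong\mathbb C[\widehat X]^G$. The identification sends $\partial_i$ to $z_i$, and $T_N(\gamma)^2$ to $(\operatorname{tr}\rho(\gamma))^2$ for simple closed curves $\gamma$. It is equivariant under squares of Dehn twists. In the odd case $T_N(\gamma)$ is itself central and corresponds to $\pm\operatorname{tr}\rho(\gamma)$. In the even case $T_N(\gamma)\beta=(-1)^{\gamma\cdot\beta}\beta\, T_N(\gamma)$ for every multicurve $\beta$.

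**(K2) The trace** [FKL2, Theorem 2 and §3]. Let the $\gamma_e$ be disjoint, non-isotopic, non-peripheral essential curves. The product $\prod T_{a_e}(\gamma_e)$ is central exactly when $N$ divides every $a_e$ and, in the even case, $\sum(a_e/N)\gamma_e=0$ in $H_1(\Sigma_{g,0};\mathbb Z/2)$. If it is not central, its reduced trace is zero.

The reduced trace takes values in $Z$. By the theory of Cayley–Hamilton algebras [DPRR], for each $x$ there is a $D$-dimensional semisimple module $V_x$ whose character is the reduced trace at $x$. Every simple $\mathcal S_x$-module occurs in $V_x$, and $x$ is Azumaya exactly when $V_x$ is simple.

**(K3) Slices.** The slices of $X$, obtained by fixing the peripheral traces, are integral and normal of dimension $6g-6+2n$ [Wh, BS]. The multicurve basis shows that $\widehat X\to\mathbb C^n$ is flat. Hence $\widehat X$ is integral and normal. Smooth points of the slices of $\widehat X/G$ are Azumaya [FKL3, Theorem 11.1].

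**(K4) Poisson orders.** The algebra $\mathcal S$ is a Poisson order over $Z$, for a nonzero multiple of the Goldman bracket with the $z_i$ as Casimirs [GJS; FKL3, §11]. So $\mathcal S_x$ is constant up to isomorphism along symplectic leaves [BGo, Theorem 4.2]. Hamiltonian vector fields span the tangent spaces of the following smooth subvarieties $W\subset X$:

* the irreducible characters with prescribed peripheral conjugacy classes [GHJW];
* the non-central characters $\omega\oplus\omega^{-1}$ with prescribed $\omega(\partial_i)$. Here Goldman's bracket reduces to the intersection form [KK, §§2.3, 5.1]. That computation is unaffected by the gap above.

The map $\widehat X\to\widehat X/G$ is étale off $F$. Therefore, if $W$ is irreducible and $W\times\{z\}\subset\widehat X$, then $\mathcal S_x$ is constant up to isomorphism on $(W\times\{z\})\setminus F$.

"Very general" will mean outside a countable union of proper subvarieties.

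## 4. Smooth points and stabilizers

**Lemma 4.1.** *If $n\ge1$, then $\mathcal S$ is a maximal Cohen–Macaulay $Z$-module.*

*Proof.* Fix an ideal triangulation. Edge coordinates identify multicurves with a normal affine monoid $L$, defined by parity conditions and triangle inequalities. Filter $\mathcal S$ by the sum of the coordinates. Then $\operatorname{gr}\mathcal S$ is the span of the monomials indexed by $L$ in a quantum torus at a root of unity [BW1; FKL2, §3].

For a sufficiently divisible integer $d$, the monomials indexed by $dL$ are leading terms of central Chebyshev elements, and $\operatorname{gr}\mathcal S\cong\mathbb C[L]$ as a $\mathbb C[dL]$-module. Choose a homogeneous system of parameters in $\mathbb C[dL]$. By Hochster's theorem [Ho], $\mathbb C[L]$ is free of finite rank over the polynomial ring that they generate. Lifting the parameters to $Z$ shows that $\mathcal S$ is free of finite rank over a polynomial subring of $Z$. ∎

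Let $\mathrm{Sing}\subset\widehat X$ be the preimage of the singular locus of $\operatorname{Spec}Z$.

**Proposition 4.2.** $Y\subset\mathrm{Sing}\subset R\cup P\cup F$.

*Proof.* For $n=0$, the first inclusion is part of (K3). For $n\ge1$ we use the argument of Brown and Goodearl [BGl]. By (K3), $Y$ has codimension at least two in each slice, and hence in $\widehat X$. Over the smooth locus, $\mathcal S$ is locally free, by Lemma 4.1 and the Auslander–Buchsbaum formula. There the non-Azumaya locus is locally the zero set of the determinant of $\mathcal S\otimes_Z\mathcal S^{op}\to\operatorname{End}_Z\mathcal S$. Such a zero set is empty or has codimension one, so it is empty.

Now let $x\notin R\cup P\cup F$. Then $X$ is smooth at $\rho$, with tangent space $H^1(\Sigma;\operatorname{Ad}\rho)$. This space surjects onto $\bigoplus_i H^1(\partial_i;\operatorname{Ad}\rho)$, because the next term of the exact sequence is dual to $H^0(\Sigma;\operatorname{Ad}\rho)=0$. So the differentials $d\operatorname{tr}\rho(\partial_i)$, for those $i$ with $\rho(\partial_i)\ne\pm I$, are independent.

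For every other $i$ we have $z_i=\pm2$, and so $T_N'(z_i)\neq0$. Thus the equations of $\widehat X$ have independent differentials at $x$. Since $x\notin F$, the quotient by $G$ is smooth there too. ∎

**Proposition 4.3.** $F\subset Y$.

*Proof.* Suppose that $x$ is Azumaya and is fixed by some $u\in G\setminus\{1\}$. Choose a simple closed curve $\gamma$ with $u(\gamma)=-1$. The rule $\beta\mapsto(-1)^{\gamma\cdot\beta}\beta$ defines a $Z$-linear automorphism of $\mathcal S$. After localizing at $x$, it is conjugation by a unit $c$, by the Skolem–Noether theorem.

Then $c^2$ is a central unit, and (K1) gives $T_N(\gamma)=ac$ with $a$ central and nonzero. The rational function $f=\operatorname{tr}\rho(\gamma)/a$ on $\widehat X$ satisfies $f^2=c^2$. By normality, $f$ is regular and nonzero at $x$. But $u^*f=-f$ and $ux=x$, a contradiction. ∎

For $m=1$, Theorem A is Yu's theorem on $\Sigma_{1,1}$, together with the fact that $\mathcal S_A(\Sigma_{0,3})$ is a polynomial ring. **From now on $m\ge2$.**

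## 5. Weights

Choose a pants decomposition whose dual graph $\Gamma$ is as follows.

* If $g=0$, take a trivalent tree with $n$ legs.
* If $g\ge1$, take an $m$-gon, join $g-1$ disjoint pairs of its vertices by chords, and attach a leg to each remaining vertex.

There are no loops. For $g\geq1$, every internal edge lies on a cycle.

The word "edge" includes legs, and $E$ denotes the set of internal edges. The curve dual to $e$ is $\gamma_e$; for a leg $i$ it is $\partial_i$. Extend vectors in $\mathbb Z^E$ by zero on the legs, and write $\delta_e$ for the basis vectors. Put
$$\Lambda=\Big\{h\in\mathbb Z^E:\ \sum_{e\ni v}h_e\text{ is even at each vertex }v\Big\},\qquad \Lambda_0=\{h\in\Lambda: q^{h_e}=1\text{ for all }e\}.$$
Since $\Lambda/2\mathbb Z^E=H_1(\Gamma;\mathbb Z/2)$, we have $|\Lambda/\Lambda_0|=D$.

A *weight* of a module is a joint eigenvalue of $(\gamma_e)_{e\in E}$. Given numbers $y_e\in\mathbb C^*$, define
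$$w(h)=\big(-y_eq^{h_e}-y_e^{-1}q^{-h_e}\big)_{e\in E},\qquad h\in\Lambda.$$
Call a number *non-torsion* if it is not a root of unity. If all $y_e$ with $e\in E$ are non-torsion, then $w(h)=w(h')$ exactly when $h-h'\in\Lambda_0$.

**Lemma 5.1.** *If $w(0)$ is a weight of $V_x$, then the weights of $V_x$, counted with multiplicity, are the $w(h)$ for $h\in\Lambda/\Lambda_0$.*

*Proof.* The elements $T_a=\prod_{e\in E} T_{a_e}(\gamma_e)$ span the polynomial ring on the pants curves. By (K2), $T_a$ is central exactly when the character $h\mapsto q^{a\cdot h}$ of $\Lambda$ is trivial. This condition is unchanged when the signs of some $a_e$ are reversed.

Expand $T_a(w(h))$ into monomials and sum over $\Lambda/\Lambda_0$. The result is $D\,T_a(w(0))$ if $T_a$ is central, and $0$ otherwise. By (K2), this is the trace of $T_a$ on $V_x$. These traces determine the weights and their multiplicities. ∎

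## 6. Difference operators and walls

Thicken $\Gamma$ to a ribbon graph in a handlebody, so that $\Sigma$ is the boundary minus the ends of the legs. Temporarily replace $A$ by an indeterminate $t$, and put $[j]=(t^{2j}-t^{-2j})/(t^2-t^{-2})$.

For each choice of colours on the legs, the relative skein module of the handlebody over $\mathbb C(t)$ has a basis $\Gamma_c$ of admissible Jones–Wenzl colourings. The skein algebra acts on this module.

At a vertex with colours $a,b,c$, the four *vertex forms* are
$$\tfrac{a+b-c}2,\qquad\tfrac{b+c-a}2,\qquad\tfrac{c+a-b}2,\qquad\tfrac{a+b+c}2+1 .$$

Call every internal edge *active*. At each vertex with two legs, which occurs only for $g=0$, also choose one of those legs to be active. Let $\mathcal R$ be the Laurent polynomial ring in $t$ and independent variables $t^{c_e}$, localized at $t^4-1$ and at the $[c_e+j]$ for $e$ active and $j\in\mathbb Z$.

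**Lemma 6.1.** *For each simple closed curve $\gamma$ there are $C_{\gamma,k}\in\mathcal R$, for $k\in\Lambda$, almost all zero, such that*
$$\gamma\cdot\Gamma_c=\sum_kC_{\gamma,k}(c)\,\Gamma_{c+k}$$
*whenever all vertex forms are large at $c$. They have the following properties.*

**(a)** *If the shift $k$ lowers a vertex form $\ell$ by $d>0$, then $C_{\gamma,k}$ is divisible in $\mathcal R$ by $[\ell][\ell-1]\cdots[\ell-d+1]$.*

**(b)** *The curve $\gamma_e$ acts by $-t^{2c_e+2}-t^{-2c_e-2}$.*

**(c)** *For each embedded cycle of $\Gamma$, there is a curve $\beta$ running once along it such that $C_{\beta,k}=0$ unless $k$ is $\pm1$ on each edge of the cycle and $0$ elsewhere. For such $k$, $C_{\beta,k}$ is a unit times the product of the $[\ell]$ over the forms $\ell$ lowered by $k$.*

*Proof.* We use the standard fusion rules [MV; see also MP, DS].

* Fusing a $1$-coloured strand with an edge coloured $a$ gives the colours $a+1$ and $a-1$, with coefficients $1$ and $-[a]/[a+1]$.
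* A half twist at a vertex $(a,1,a\pm1)$, or a curl in the $1$-coloured strand, contributes a signed monomial in $t$ and $t^a$.
* A bubble with one side coloured $1$ vanishes unless its two outer colours agree. If both are $a$, it contributes $1$ or $-[a+2]/[a+1]$.
* Suppose a $1$-coloured strand cuts the corner between the edges $a,b$ at a vertex $(a,b,c)$, and the outer colours are $a+\epsilon$, $b+\epsilon'$. The triangle equals $\tau_{\epsilon\epsilon'}$ times the vertex $(a+\epsilon,b+\epsilon',c)$, where

$$\tau_{++}=1,\quad \tau_{+-}=\frac{[\frac{b+c-a}2]}{[b]},\quad \tau_{-+}=\frac{[\frac{c+a-b}2]}{[a]},\quad \tau_{--}=-\frac{[\frac{a+b+c}2+1][\frac{a+b-c}2]}{[a][b]}. \tag{2}$$

In (2), each vertex form changes by $0$ or $\pm1$. The numerator is exactly the product of the $[\ell]$ over the forms that decrease.

Let $\Sigma'\subset\Sigma$ consist of the tubes around the active edges, together with a strip along each corner between two active edges. Its complement consists of discs and once-punctured discs. So we may assume that $\gamma\subset\Sigma'$.

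Fuse $\gamma$ with an active edge at one point. It becomes an arc with two feet on $\Gamma$. Keep one foot fixed, and drag the other along $\Gamma$, following $\gamma$, until the arc is a bubble. Since $\gamma$ is simple, three kinds of move suffice:

1. the moving foot turns around an edge to its other side;
2. it passes the fixed foot on the opposite side;
3. it passes a corner between two active edges.

The first move is a half twist, up to curls. Each of the other two is one fusion followed by (2); in the second move the third colour is $1$. All denominators therefore have the form $[c_e+j]$ with $e$ active.

Only the third move changes the colours next to an original vertex. In a term with total shift $k$ as in (a), the form passes from $\ell$ to $\ell-d$ by steps $0,\pm1$. So it steps down from each of $\ell,\ell-1,\dots,\ell-d+1$ at least once, and (2) gives (a).

Statement (b) is the usual encircling formula. For (c), choose $\beta$ to pass each corner of the cycle once. Each sign vector $k$ then arises from exactly one term. ∎

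A Laurent polynomial in the $t^{c_e}$ that vanishes on arbitrarily large boxes of even colourings is zero. Hence the difference operators of Lemma 6.1 satisfy, identically over $\mathcal R$, every relation among simple closed curves in the generic skein algebra. We may therefore specialize them.

Choose $y_e\in\mathbb C^*$ for every edge, non-torsion for the active edges, and choose square roots of the $y_e/q$. Let $C_{\gamma,k}(h)$ be the value of $C_{\gamma,k}$ at
$$t=A,\qquad t^{c_e}=(y_e/q)^{1/2}A^{h_e}.$$
We obtain an $\mathcal S$-module
$$M(y)=\bigoplus_{h\in\Lambda}\mathbb C|h\rangle,\qquad \gamma|h\rangle=\sum_kC_{\gamma,k}(h)\,|h+k\rangle .$$
The vector $|h\rangle$ has weight $w(h)$, and $\partial_i$ acts by $-y_i-y_i^{-1}$.

Call a vertex form $\ell$ *resonant* if $t^{4\ell}$ specializes at $h=0$ to $q^{2\ell_0}$ for some integer $\ell_0$. Having chosen $\ell_0$, let $\ell(h)\in\mathbb Z$ be $\ell_0$ plus the change of $\ell$ under the shift $h$. Then $[\ell]$ vanishes at $h$ exactly when $N\mid\ell(h)$. Moreover, $w(h)$ determines $\ell(h)$ modulo $N$.

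**Lemma 6.2.** *If $\ell$ is resonant and $p\in\mathbb Z$, then the $|h\rangle$ with $\ell(h)\ge pN$ span a submodule.*

*Proof.* If $\ell(h)\ge pN>\ell(h+k)$, then one of the factors in Lemma 6.1(a) vanishes at $h$. ∎

Every nonzero module has a simple subquotient, and simple $\mathcal S$-modules are finite dimensional. Lemma 5.1 and (K1) therefore give the following criterion.

**Lemma 6.3.** *Suppose that a nonzero subquotient of $M(y)$ lacks one of the weights $w(h)$. Then each of its simple subquotients lies over a point $x=([\rho],z)\in Y$ with*
$$z_i=-y_i-y_i^{-1},\qquad(\operatorname{tr}\rho(\gamma_e))^2=(y_e^N+y_e^{-N})^2\quad\text{for all edges }e. \tag{3}$$

## 7. The non-Azumaya strata

**Lemma 7.1.** *Let $x\in R\cup F$. Then $\rho$ preserves an unordered pair of lines. Suppose that (3) holds, with nonzero traces on the three edges at a vertex $v$. Then the fundamental group of that pair of pants preserves each of the two lines, and $\prod_{e\ni v}y_e^{\pm2N}=1$ for some choice of signs.*

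*Proof.* The first claim is clear if $\rho$ is diagonal. If $\rho$ is irreducible and $J\rho J^{-1}=u\rho$ with $u\ne1$, then $J^2$ is scalar and $J$ is not. So $\rho$ permutes the two eigenlines of $J$.

A matrix that exchanges the lines has trace zero. Hence the three boundary curves preserve each line. The product of their eigenvalues on one line is $1$, and squaring gives the relation. ∎

**Proposition 7.2.** $P\subset Y$.

*Proof.* We treat the first puncture. Fix $z_1=-y_1-y_1^{-1}\neq\pm2$ with $T_N(z_1)=\pm2$. Then $y_1^2=q^{2d}$ for some $1\le d\le N-1$.

Choose leg $1$ to be inactive. Let $a,b$ be the other edges at its vertex, with $a$ internal. Put $y_b=y_ay_1/q$, and take $y_a$ and all remaining parameters very general.

The forms $(c_a+c_1-c_b)/2$ and $(c_b+c_1-c_a)/2$ are resonant. Their values are $\ell(h)=(h_a-h_b)/2$ and $d-1-\ell(h)$. By Lemma 6.2, the $|h\rangle$ with $0\le\ell(h)\le d-1$ span a nonzero submodule. It lacks the weight $w(-2\delta_a)$, for which $\ell\equiv-1\pmod N$. So Lemma 6.3 gives a point $x\in Y$ satisfying (3).

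Any other vertex has an edge different from $a$, $b$ and leg $1$. The parameter of that edge is independent of the others, so Lemma 7.1 shows that $x\notin R\cup F$. By Proposition 4.2, $x\in P$. The other peripheral traces are not $\pm2$. Hence $\rho(\partial_1)=\eta I$, where the sign $\eta$ is determined by $z_1$.

Consider the variety of characters with $\rho(\partial_1)=\eta I$ and the same remaining peripheral traces. It is irreducible, for the following reasons.

* If $\eta=1$, it is a slice for $\Sigma_{g,n-1}$.
* If $\eta=-1$ and $n\ge2$, it becomes such a slice after multiplying by a sign character.
* If $\eta=-1$ and $n=1$, it is the twisted character variety, which is smooth and connected [Hi].

By (K4) and the closedness of $Y$, this whole variety, with the given $z$, lies in $Y$. This holds for a dense set of $(z_2,\dots,z_n)$. The family of these varieties is flat over $\mathbb C^{n-1}$ by (K3), so taking the closure proves the proposition. ∎

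### Chambers

Fix leg parameters with $\prod_i(y_i/q)^N=1$. Orient the legs inward and the internal edges arbitrarily. Put $\eta_{ve}=1$ if $e$ points into $v$, and $\eta_{ve}=-1$ if it points out of $v$.

Since $m\equiv n\pmod 2$, there is an integer $s_0$ with $\prod_i y_i=q^{2s_0+m}$. Choose integers $j_v^0$ with sum $s_0$, and choose the internal parameters so that
$$\prod_{e\ni v}y_e^{\eta_{ve}}=q^{2j_v^0+1}\quad\text{at every vertex }v. \tag{4}$$
The solutions of (4) form a torsor under $H_1(\Gamma;\mathbb C^*)$.

If $g\ge1$, a very general solution has all internal $y_e$ non-torsion, because every internal edge lies on a cycle. If $g=0$, the same holds provided that no proper nonempty subproduct of the $y_i$ is a root of unity. We always make such choices.

At each vertex put $j_v=\frac12\big(\sum_e\eta_{ve}(c_e+1)-1\big)$. Either $j_v$ or $-1-j_v$ is a vertex form. By (4) this form is resonant, with
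$$j_v(h)=j_v^0+\tfrac12\sum_{e\ni v}\eta_{ve}h_e .$$
The map $h\mapsto j(h)$ sends $\Lambda$ onto $\{j\in\mathbb Z^m:\sum j_v=s_0\}$. Its fibres are the cosets of $H_1(\Gamma;\mathbb Z)$.

A *chamber* is a nonempty set of the form
$$B=\{h\in\Lambda:\ p_vN\le j_v(h)<(p_v+1)N\text{ for all }v\},\qquad p\in\mathbb Z^m .$$
By Lemma 6.2, the $|h\rangle$ with $h\in B$ form a basis of a subquotient $M_B$ of $M(y)$.

Define the *level* of $w(h)$ to be $\sum_v\bar j_v(h)$, where the bar denotes the residue in $\{0,\dots,N-1\}$. The levels that occur are exactly the integers
$$s\equiv s_0\pmod N,\qquad 0\le s\le m(N-1). \tag{5}$$

The level is constant on a chamber. Conversely, every weight of that level occurs in $M_B$. Indeed, translation by $2N\mathbb Z^E\subset\Lambda_0$ changes $p$ by an arbitrary vector of sum zero.

If $m\ge3$, there are at least two levels, since $m(N-1)+1\ge2N$. If $m=2$, there are two levels unless $s_0\equiv-1\pmod N$, that is, unless $\prod y_i=1$.

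**Lemma 7.3.** *Suppose that there are at least two levels, and that each leg parameter is non-torsion or $\pm1$. Then every simple subquotient of $M_B$ lies over a point $x\in Y\setminus F$ of the form (1), with $\omega(\gamma_e)^2=y_e^{2N}$ for all $e$. Here $\gamma_e$ is oriented as the boundary of the pair of pants into which $e$ points.*

*Proof.* Lemma 6.3 gives $x\in Y$ satisfying (3), and all the traces in (3) are nonzero. The assumption on the legs excludes $P$. Thus $x\in R\cup F$, and Lemma 7.1 applies at every vertex.

Over the pair of pants $v$, choose one of the two invariant lines. Its holonomies $\lambda_e$ satisfy $\lambda_e^2=y_e^{2N\sigma_e}$ for some signs $\sigma_e$. After exchanging the lines if necessary, at most one $\sigma_e$ is negative. If one is, compare $\prod\lambda_e^{\eta_{ve}}=1$ with the $2N$-th power of (4). This gives $y_e^{4N}=1$ for that edge, so its sign may also be taken positive.

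Hence one of the two lines has $\lambda_e^2=y_e^{2N}$ on all three edges. This line is unique, because $v$ meets an internal edge and its parameter is non-torsion. For the same reason, the lines chosen on adjacent pairs of pants agree along their common curve.

The chosen lines therefore form a global invariant line. So $\rho=\omega\oplus\omega^{-1}$ with $\omega(\gamma_e)^2=y_e^{2N}$. In particular $\omega(\partial_i)=\pm(y_i/q)^N$, and the equations of $\widehat X$ force the plus sign.

Finally, a nontrivial stabilizer would give $u\omega=\omega^{-1}$ for some $u\in G$. This implies $\omega^4=1$, which is false. ∎

**Proposition 7.4.** *If $m\ge3$, then $R\subset Y$. If $m=2$ and $n>0$, then $R'\subset Y$.*

*Proof.* Suppose that Lemma 7.3 applies to given leg parameters $(y_i)$. By (K4) and the closedness of $Y$, every point (1) with those parameters lies in $Y$. This settles $n=0$.

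For $n=1$, it settles the case $y_1=\pm1$. The remaining points of $R$ lie in $P$.

For $n\ge2$, it settles very general $(y_i)$ in each relevant component of $\{\prod(y_i/q)^N=1\}$. The pairs $(\omega,y)$ in (1) form a trivial $(\mathbb C^*)^{2g}$-bundle over this set. Taking closures finishes the proof. ∎

For $m\ge3$ we have now proved
$$Y\subset\mathrm{Sing}\subset R\cup P\cup F\subset Y.$$
This is Theorem A for $m\ge3$.

## 8. The three surfaces with $m=2$

For $\Sigma_{0,4}$ and $\Sigma_{1,2}$, let $R_1$ be the set of points (1) with $\prod y_i=1$. It is closed and irreducible of dimension $3$, while $\dim\widehat X=6$. We have $R=R'\cup R_1$.

We use two purity theorems. Let $O$ be a Noetherian local complete intersection of dimension at least $4$, with punctured spectrum $U$.

* The restriction $\operatorname{Br}(O)\to\operatorname{Br}(U)$ is an isomorphism [ČS].
* A vector bundle $\mathcal E$ on $U$ is free if $\Gamma(U,\mathcal{E}nd\,\mathcal E)$ has depth at least $4$ [Č].

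**Lemma 8.1.** *Let $m=2$ and $n>0$. If $R_1$ contains an Azumaya point, then $Y=R'\cup P\cup F$.*

*Proof.* We know that $R'\cup P\cup F\subset Y\subset R\cup P\cup F$. Suppose that a component of $Y$ is not contained in $R'\cup P\cup F$. It is then a proper subvariety of $R_1$, so it has codimension at least $4$.

Let $O$ be the strict henselization of $Z$ at the corresponding generic point. The character variety of a free group of rank three is a hypersurface in $\mathbb C^7$, and $\widehat X\to\widehat X/G$ is étale off $F$. So $O$ is a complete intersection.

The algebra $\mathcal S\otimes_ZO$ is Azumaya on $U$. Since $\operatorname{Br}(U)=\operatorname{Br}(O)=0$, its restriction to $U$ is $\mathcal End\,\mathcal E$ for some vector bundle $\mathcal E$. By Lemma 4.1 the algebra has depth at least $4$, and in particular it equals $\Gamma(U,\mathcal End\,\mathcal E)$. Thus $\mathcal E$ is free and $\mathcal S\otimes_ZO\cong\operatorname{Mat}_D(O)$, a contradiction. ∎

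**The surface $\Sigma_{0,4}$.** By [Yu], some singular point is Azumaya. By Propositions 4.2, 7.2 and 7.4, that point lies in $R_1$. Lemma 8.1 gives $Y=R'\cup P$.

In particular:

$(*)$ *Let $y,y'$ be multiplicatively independent. Suppose that two of the four peripheral values equal $-y-y^{-1}$ and the other two equal $-y'-y'^{-1}$. Then every point of this slice is Azumaya.*

Indeed, no peripheral trace is $\pm2$, which excludes $P$. No monomial in $y,y'$ is a root of unity other than $1$, which excludes $R'$.

**Lemma 8.2.** *A very general point of $R_1$ for $\Sigma_{1,2}$, or of $R$ for $\Sigma_{2,0}$, is Azumaya.*

*Proof.* Let $V$ be a simple module over such a point, and write one of its weights as $w(0)$. Then $y_e^{2N}=\omega(\gamma_e)^{\pm2}$. By Lemma 5.1, all weights of $V$ have the form $w(h)$. We show that all $D$ of these occur.

Fix $e\in E$. The two pairs of pants, glued along $\gamma_e$, form a four-holed sphere. Its skein algebra acts on each joint eigenspace of the other pants curves. On such an eigenspace the peripheral values are as in $(*)$. So all composition factors lie over Azumaya points.

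Apply Lemma 5.1 to the four-holed sphere. It shows that if $w(h)$ occurs in $V$, then so do $w(h\pm2\delta_e)$. In the odd case this suffices, since $\Lambda=2\mathbb Z^E+\Lambda_0$.

In the even case, let $\beta$ run once along a cycle of $\Gamma$. It acts invertibly on $V$, because $(\operatorname{tr}\rho(\beta))^2\ne T_N(0)^2$. It anticommutes with $T_N(\gamma_e)$ when $e$ is on the cycle, and commutes with it otherwise. The eigenvalue of $T_N(\gamma_e)$ at $w(h)$ is $(-1)^{h_e}$ times a nonzero constant. So every class in $\Lambda/2\mathbb Z^E$ is represented among the weights of $V$. ∎

**The surface $\Sigma_{1,2}$.** Lemmas 8.1 and 8.2 give $Y=R'\cup P\cup F$.

**The surface $\Sigma_{2,0}$.** By Lemma 8.2 and (K4), every non-central point of $R\setminus F$ is Azumaya.

For the central points we use the Witten–Reshetikhin–Turaev module [BHMV], as in [KK]. When $A$ has odd order, we first apply Barrett's isomorphism $\mathcal S_A\cong\mathcal S_{-A}$ [Ba]. This module is nonzero and has dimension less than $D$. Simple closed curves act on it with eigenvalues of the form $\pm(q^j+q^{-j})$.

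A simple constituent therefore lies over a point of $Y\subset R\cup F$ at which every simple closed curve has trace $\pm2$. No standard generator of $\pi_1\Sigma$ can exchange the two lines of Lemma 7.1. So $\rho$ is diagonal, and hence central.

In the even case the central characters form a single $G$-orbit. In the odd case they are permuted transitively by the sign automorphisms of $\mathcal S$. Thus $Y=R'\cup F$.

Finally, for $\Sigma_{2,0}$ and $\Sigma_{1,2}$, reducible characters are singular points of $X$ [BS, FL]. Since $\widehat X\to X$ is flat, the Azumaya points of Lemma 8.2 are singular in $\widehat X$. They lie outside $F$, so they belong to $\mathrm{Sing}$. This completes the proof of Theorem A. ∎

## 9. Proof of Theorem B

For $g=2$ the statement follows from Theorem A. Let $g\ge3$, and use the chambers of §7 with a very general solution of (4).

Here $s_0\equiv-(g-1)\pmod N$. By (5), the levels are $s=(g-1)(N-1)+kN$, with $k$ as in the theorem. All nonempty fibres of the map $h\mapsto j(h)\bmod N$ on $\Lambda/\Lambda_0$ have size $D/N^{m-1}=|G|^{1/2}N^g$. So there are exactly $|G|^{1/2}N^gb_k$ weights of level $s$.

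For each level $s$, choose a chamber $B$ of that level and put $J_s=\operatorname{Ann}(M_B)$.

**Step 1. The weights of any nonzero $\mathcal S/J_s$-module are exactly the weights of level $s$.**

Call $\kappa\in\Lambda$ a *move* if it is $\pm1$ on each edge of an embedded cycle and $0$ elsewhere. We first check that moves connect $B$.

Oriented cycles are moves. They fix $j(h)$ and generate $H_1(\Gamma;\mathbb Z)$. Reversing the sign of one edge in an oriented cycle gives a move that transfers one unit of $j$ along that edge. This is possible for every edge and in both directions.

Such transfers connect all vectors in $\{0,\dots,N-1\}^m$ with a given sum. To see this, note that they can exchange the entries at two adjacent vertices. Hence they can permute the entries arbitrarily, and so can transfer a unit between any two vertices. Thus moves connect $B$.

The projector $\pi_w$ onto a weight space of $M_B$ is a polynomial in the $\gamma_e$, so it belongs to $\mathcal S/J_s$. Let $h,h+\kappa\in B$ differ by a move, with weights $w,w'$. Let $\beta$ be the corresponding curve from Lemma 6.1(c).

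Distinct sign vectors on the cycle give distinct weights, since $q^2\ne1$. Therefore $\pi_w\beta\pi_{w'}\beta\pi_w$ acts diagonally on $\pi_wM_B$. Its eigenvalues are
$$C_{\beta,-\kappa}(h'+\kappa)\,C_{\beta,\kappa}(h'),\qquad h'\in B,\ w(h')=w.$$
There are finitely many of them, because $A$ is a root of unity.

By Lemma 6.1(c), none of them is zero. The resonant factors do not vanish, because the move stays inside $B$. For each of the other three forms at a vertex, $t^{4\ell}$ specializes to a root of unity times some $y_e^{\pm2}$, so $[\ell]\ne0$.

It follows that $\pi_w$ lies in the two-sided ideal generated by $\pi_{w'}$. By connectivity, each $\pi_w$ generates the unit ideal. So no $\pi_w$ can kill a nonzero module.

**Step 2. One point lies in the support of every $\mathcal S/J_s$.**

By Lemma 7.3, the support of the finite $Z$-module $\mathcal S/J_s$ contains a diagonal character $\omega_s\oplus\omega_s^{-1}$ with $\omega_s(\gamma_e)^2=y_e^{2N}$.

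We may assume that $\omega_s(\gamma_e)$ is independent of $s$. In the odd case this holds because $T_N(\gamma_e)$ acts by one nonzero scalar on all of $M(y)$. In the even case we adjust the signs using $G$. This is possible because the $\gamma_e$ span a direct summand of $H_1(\Sigma;\mathbb Z)$.

Let $\Omega\cong(\mathbb C^*)^g$ be the set of all $\omega$ with these values on the $\gamma_e$.

The Dehn twist about $\gamma_e$ multiplies $\Gamma_c$ by $\big((-1)^{c_e}t^{c_e(c_e+2)}\big)^{\pm1}$. After specialization, its action on $\mathcal S$ is implemented on $M(y)$, and on $M_B$, by conjugation with the diagonal operator
$$|h\rangle\mapsto\big((-y_e)^{h_e}A^{h_e^2}\big)^{\pm1}|h\rangle .$$
Thus $J_s$ is invariant under these twists.

The square of the twist multiplies $\omega\in\Omega$ by the character $a\mapsto\omega(\gamma_e)^{\pm2\gamma_e\cdot a}$. The numbers $\omega(\gamma_e)$ are non-torsion, and the $\gamma_e$ span a Lagrangian summand. So the group generated by these squares has Zariski dense orbits in $\Omega$. Each support is closed, and therefore contains all the characters coming from $\Omega$.

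**Step 3. Conclusion.**

Take a point $x$ coming from $\Omega$. By Steps 1 and 2, for each level $s$ there is a simple $\mathcal S_x$-module $V_s$ whose weights are exactly those of level $s$.

All the $V_s$ occur in $V_x$. By Lemma 5.1, each weight occurs in $V_x$ exactly once. Hence $V_x=\bigoplus_sV_s$, and $\dim V_s$ is the number of weights of level $s$. By (K2) there are no other simple $\mathcal S_x$-modules.

Finally, (K4) carries this conclusion to every non-central point of $R\setminus F$. ∎

## References

[Ba] J. Barrett, *Skein spaces and spin structures*, Math. Proc. Cambridge Philos. Soc. 126 (1999).

[BCGP] C. Blanchet, F. Costantino, N. Geer, B. Patureau-Mirand, *Non-semi-simple TQFTs, Reidemeister torsion and Kashaev's invariants*, Adv. Math. 301 (2016).

[BGl] K. Brown, K. Goodearl, *Homological aspects of Noetherian PI Hopf algebras and irreducible modules of maximal dimension*, J. Algebra 198 (1997).

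[BGo] K. Brown, I. Gordon, *Poisson orders, symplectic reflection algebras and representation theory*, J. Reine Angew. Math. 559 (2003).

[BHMV] C. Blanchet, N. Habegger, G. Masbaum, P. Vogel, *Topological quantum field theories derived from the Kauffman bracket*, Topology 34 (1995).

[BS] G. Bellamy, T. Schedler, *Symplectic resolutions of character varieties*, Geom. Topol. 27 (2023).

[BW1] F. Bonahon, H. Wong, *Quantum traces for representations of surface groups in $SL_2(\mathbb C)$*, Geom. Topol. 15 (2011).

[BW2] F. Bonahon, H. Wong, *Representations of the Kauffman bracket skein algebra I*, Invent. Math. 204 (2016).

[Č] K. Česnavičius, *Grothendieck–Lefschetz for vector bundles*, Algebr. Geom. 7 (2020).

[ČS] K. Česnavičius, P. Scholze, *Purity for flat cohomology*, Ann. of Math. 199 (2024).

[DPRR] C. De Concini, C. Procesi, N. Reshetikhin, M. Rosso, *Hopf algebras with trace and representations*, Invent. Math. 161 (2005).

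[DS] R. Detcherry, R. Santharoubane, *An embedding of skein algebras of surfaces into localized quantum tori from Dehn–Thurston coordinates*, Geom. Topol. 29 (2025).

[FKL1] C. Frohman, J. Kania-Bartoszynska, T. Lê, *Unicity for representations of the Kauffman bracket skein algebra*, Invent. Math. 215 (2019).

[FKL2] C. Frohman, J. Kania-Bartoszynska, T. Lê, *Dimension and trace of the Kauffman bracket skein algebra*, arXiv:1902.02002.

[FKL3] C. Frohman, J. Kania-Bartoszynska, T. Lê, *Sliced skein algebras and geometric Kauffman bracket*, arXiv:2310.06189.

[FL] C. Florentino, S. Lawton, *Singularities of free group character varieties*, Pacific J. Math. 260 (2012).

[GHJW] K. Guruprasad, J. Huebschmann, L. Jeffrey, A. Weinstein, *Group systems, groupoids, and moduli spaces of parabolic bundles*, Duke Math. J. 89 (1997).

[GJS] I. Ganev, D. Jordan, P. Safronov, *The quantum Frobenius for character varieties and multiplicative quiver varieties*, arXiv:1901.11450.

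[Hi] N. Hitchin, *The self-duality equations on a Riemann surface*, Proc. London Math. Soc. 55 (1987).

[Ho] M. Hochster, *Rings of invariants of tori, Cohen–Macaulay rings generated by monomials, and polytopes*, Ann. of Math. 96 (1972).

[KK] H. Karuo, J. Korinman, *Azumaya loci of skein algebras*, arXiv:2211.13700.

[LY] T. Lê, T. Yu, *Stated skein modules of marked 3-manifolds/surfaces, a survey*, arXiv:2005.14577.

[MP] J. Marché, T. Paul, *Toeplitz operators in TQFT via skein theory*, Trans. Amer. Math. Soc. 367 (2015).

[MV] G. Masbaum, P. Vogel, *3-valent graphs and the Kauffman bracket*, Pacific J. Math. 164 (1994).

[MVdB] I. Musson, M. Van den Bergh, *Invariants under tori of rings of differential operators and related topics*, Mem. Amer. Math. Soc. 136 (1998).

[Tu] V. Turaev, *Skein quantization of Poisson algebras of loops on surfaces*, Ann. Sci. École Norm. Sup. 24 (1991).

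[Wh] J. P. Whang, *Global geometry on moduli of local systems for surfaces with boundary*, Compos. Math. 156 (2020).

[Yu] T. Yu, *Explicit representations and Azumaya loci of skein algebras of small surfaces*, arXiv:2312.00446.
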